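# Confidence Sets for the Optimal Approximating Model without Logarithmic Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study confidence regions for the risk-minimizing member of a family of submodels in the Gaussian sequence model. For $n$ nested models, Rohde and Dümbgen (2013) constructed a region whose members exceed the minimal risk $R^*$ by $O_p(\sqrt{\sigma^2R^*\log n}+\sigma^2\log n)$. We remove both logarithms. The new region keeps its level in finite samples, also when the variance is estimated, and its oracle inequalities for risk and loss do not involve $n$. Lower bounds show that the order is optimal, and that the leading constant for the risk is optimal for small error probabilities. For signals with decreasing coefficients the region is locally minimax up to constants. For arbitrary families, the number of candidates in the known bound is replaced by the size of the largest antichain.

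## 1. Introduction

A model selection procedure returns one model, although many others may describe the data about as well. This uncertainty can be expressed by a set of models that contains the best ones with prescribed probability. Such a set is informative if all of its members are nearly optimal. This paper determines how nearly optimal they can be.

Let $X\sim\mathcal N_n(\theta,\sigma^2I_n)$. A model $C\subset\{1,\dots,n\}$ gives the estimator $(1\{i\in C\}X_i)_{i=1}^n$, with quadratic loss $L(C)$ and risk $R(C)=\mathbb E L(C)$. For a given family of models, let $R^*$ be the minimal risk and $\mathcal K(\theta)$ the set of models attaining it. We look for regions $\hat{\mathcal K}$ with
$$
\mathbb P_\theta\big(\mathcal K(\theta)\subset\hat{\mathcal K}\big)\ge1-\alpha\qquad\text{for all }\theta,\sigma, \tag{1}
$$
and measure their quality by
$$
\Delta_R:=\sigma^{-2}\Big(\max_{\hat{\mathcal K}}R-\min R\Big),\qquad \Delta_L:=\sigma^{-2}\Big(\max_{\hat{\mathcal K}}L-\min L\Big).
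$$
Throughout, $\rho=\rho(\theta):=R^*/\sigma^2$.

Point estimation is well understood. Among nested models, Mallows' criterion selects one whose excess loss is $O_p(\sqrt\rho+1)$ in units of $\sigma^2$. This follows from Kneip (1994), who also treats unions of ordered families. Confidence balls for $\theta$ cannot adapt in this way, because their radius is at least of order $\sigma n^{1/4}$ (Li, 1989).

Rohde and Dümbgen (2013) showed that inference about $\mathcal K(\theta)$ escapes this restriction. For nested models their multiscale region satisfies (1) and
$$
\Delta_R\le\big(4\sqrt3+o_p(1)\big)\sqrt{\rho\log n}+O_p(\log n), \tag{2}
$$
with a bound of the same order for the loss (their Theorem 3; we use the numbering of the arXiv version). We know of no later improvement of (2). Related problems have been studied by Hansen, Lunde and Nason (2011), Kim and Ramdas (2025) and Cui and Yang (2026). The first two papers concern the smallest of several expected losses. The third gives inner and outer confidence sets for the models within a prescribed tolerance of the optimal risk.

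The question is whether the logarithms in (2) are a necessary price for coverage. Adaptive testing (Spokoiny, 1996) suggests that at least an iterated logarithm should remain. We show that there is no such price: one region satisfies (1) and
$$
\Delta_R+\Delta_L=O_p(\sqrt\rho+1).
$$
In fact $\rho$ may be replaced by a local quantity that is often much smaller.

Our construction first estimates the scale on which models compete, and then calibrates at that scale only. Spending part of the error probability on such a preliminary step goes back to Berger and Boos (1994). It is also the principle of locally simultaneous inference (Zrnic and Fithian, 2024). Comparing empirical and true near-minimizers at a fixed point is the localization method of Koltchinskii (2006). The calibration uses the coupling of Rohde and Dümbgen. What we add is a scale that can be estimated up to a factor close to one without a union bound over scales, together with the resulting upper and lower bounds.

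Section 2 explains the idea in a toy problem. Nested models are treated in Section 3 and general families in Section 4. Sections 5 and 6 contain the proofs and an auxiliary result.

## 2. A Brownian toy problem

This section is motivation only, and the proofs do not use it. Following Rohde and Dümbgen, consider $Y=F+W$ on $[0,1]$, where $W$ is a Brownian motion and the minimizers of $F$ are sought. Suppose an interval of known length $N$ contained the minimizers of both $F$ and $Y$. Then we could report all $t$ with $Y(t)\le\min Y+\kappa\sqrt N$, where $\kappa$ is a quantile of the range of $W$.

Brownian motion crosses the line $t\mapsto ut+y/(2u)$ with probability $e^{-y}$. Suppose that $F$ rises with slope at least $s$ outside an interval of length $N$, and that $s^2N$ is a large constant. Then the noise is unlikely to produce a minimizer of $Y$ far from that interval.

The smallest such $N$ is the scale we need. It can be computed for $Y$ as well as for $F$. By monotonicity in $s$, comparing the two values requires the crossing bound for just one slope, which depends on $F$. This is why no logarithm appears.

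For $F(t)=c|t-t_o|^p$ with $p>1$, the scale is of order $c^{-2/(2p-1)}$. This is the localization rate of the multiscale method without its logarithmic factor.

## 3. Confidence regions for nested models

We identify the model $\{1,\dots,k\}$ with $k\in\{0,\dots,n\}$, so that
$$
R(k)=\sum_{i>k}\theta_i^2+k\sigma^2,\qquad L(k)=\sum_{i>k}\theta_i^2+\sum_{i\le k}(X_i-\theta_i)^2 .
$$
A variance estimator is available under the following condition.

**(A)** The ratio $V:=\hat\sigma^2/\sigma^2$ is independent of $X$, and $mV\sim\chi^2_m$ for some $1\le m\le\infty$. The case $m=\infty$ stands for $V\equiv1$.

With $\hat R(k):=\sum_{i>k}(X_i^2-\hat\sigma^2)+k\hat\sigma^2$, the true and the estimated excess risk are
$$
F(k):=\frac{R(k)-R^*}{\sigma^2},\qquad Y(k):=\frac{\hat R(k)-\min\hat R}{\hat\sigma^2}.
$$

### The width of a minimum

For a function $f$ on $\{0,\dots,n\}$ with minimum zero and a slope $s>0$, put
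$$
w_f(s):=\max_{j,k}\Big(k-j-\frac{f(j)+f(k)}s\Big). \tag{3}
$$
This is the length of the shortest interval $I$ such that $f(k)\ge s\,\mathrm{dist}(k,I)$ for all $k$. It is continuous and nondecreasing in $s$. For $M>0$ define
$$
N(f,M):=\inf\big\{w_f(s)\vee Ms^{-2}:\ 0<s\le1,\ s^2\ge M/m\big\},
$$
with $\inf\emptyset:=\infty$. The *local scale* of the signal is
$$
\nu=\nu(\theta):=\min_{0<s\le1}\ w_F(s)\vee s^{-2}.
$$
Since $R(k)\ge k\sigma^2$, we have $k-F(k)\le\rho$. Therefore
$$
w_F(s)\le\rho\quad\text{for }s\le1,\qquad\text{and}\qquad 1\le\nu\le\rho\vee1. \tag{4}
$$

### The confidence region

Fix $\alpha\in(0,1)$ and a tuning constant $\varepsilon\in(0,1/10]$. For $\gamma\in(0,1)$ let
$$
M_\gamma:=(50/\varepsilon)^2\log\frac6{\varepsilon\gamma},\qquad y_\gamma:=\log\frac{12}\gamma .
$$
Critical values come from the case of constant risk. Let $G_1,G_2,\dots$ be independent standard Gaussian variables, independent of $V$, and put
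$$
W(k):=\sum_{i\le k}\Big(\frac{(1+G_i)^2}V-2\Big),\qquad Q_d:=\max_{0\le j,k\le d\wedge n}\big(W(k)-W(j)\big)
$$
for $d\in[0,\infty]$. Let $q(d)$ be the smallest number with $\mathbb P(Q_d>q(d))\le(1-\varepsilon)\alpha$. It is nondecreasing in $d$ and involves no unknown parameter. Our region is
$$
\hat{\mathcal K}:=\big\{k:\ Y(k)\le q\big((1+4\varepsilon)\hat N\big)\big\},\qquad \hat N:=N(Y,M_\alpha). \tag{5}
$$
Its performance is expressed through
$$
b(N,y):=\sqrt{12Ny}+6N\sqrt{y/m}+2y .
$$

**Theorem 1.** *(a) The region (5) satisfies (1) for all $n$ and $m$.*

*(b) Let $\beta\in(0,1)$ and $m\ge4M_{\alpha\wedge\beta}$. For arbitrary $\theta$ put*
$$
N:=N(F,4M_{\alpha\wedge\beta})\ \le\ \rho\vee4M_{\alpha\wedge\beta}.
$$
*With probability at least $1-\beta$,*
$$
\Delta_R\le(1+10\varepsilon)\big(b(N,y_\alpha)+b(N,y_\beta)\big),\qquad
\Delta_L\le(1+10\varepsilon)\big(b(N,y_\alpha)+3b(N,y_\beta)\big).
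$$

In asymptotic statements $n\to\infty$, the numbers $\alpha$ and $\varepsilon$ are fixed, and $\theta,\sigma,m$ may depend on $n$.

**Corollary 2.** *If $m\to\infty$, then $\Delta_R+\Delta_L=O_p(\sqrt\rho+\rho/\sqrt m+1)$. If in addition $\rho=O(m)$, then*
$$
\Delta_R+\Delta_L=O_p(\sqrt\nu),
$$
*and in particular*
$$
\max_{\hat{\mathcal K}}R\le\min R+O_p\Big(\sqrt{\sigma^2\min R}+\sigma^2\Big),\qquad
\max_{\hat{\mathcal K}}L\le\min L+O_p\Big(\sqrt{\sigma^2\min L}+\sigma^2\Big).
$$

The bound (2) was proved under $n=O(m)$. This implies both of our conditions, because $\rho\le n$. So Corollary 2 improves the order of (2) for every sequence of signals. Moreover, $\max_{\hat{\mathcal K}}R/R^*\to_p1$ as soon as $\rho$ and $m$ tend to infinity, however slowly.

**Example.** Let $\theta_i^2=\sigma^2(k_o/i)^p$ with fixed $p>1$, where $k_o\to\infty$ and $k_o\le n/2$. Then $\rho\asymp k_o$. The function $F$ is convex and behaves like $p(k-k_o)^2/(2k_o)$ near $k_o$, which gives $\nu\asymp k_o^{2/3}$. For $n=O(m)$ we obtain $\Delta_R=O_p(\rho^{1/3})$.

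If instead $\theta_i^2/\sigma^2$ is at least $1+c$ for $i\le k_o$ and at most $1-c$ afterwards, with fixed $c\in(0,1)$, then $w_F(c)=0$. Hence $\Delta_R=O_p(1)$, however large $\rho$ is.

**Remark (Comparison with the multiscale region).** A different procedure is needed, not merely a finer analysis. The multiscale region tolerates a difference $\hat R(j)-\hat R(k)$ of at least $\hat\sigma^2\big(\sqrt{12\ell}+6\log(en/\ell)\big)$, where $\ell=|j-k|$. Take $\theta=0$ and $j=\lfloor\log n\rfloor$. The difference is at most $2j\hat\sigma^2$ for $k<j$, and at most $O_p(\sigma^2)$ uniformly in $k>j$. So $j$ is retained with probability tending to one, and then $\Delta_R\ge\lfloor\log n\rfloor$.

On the other hand, our constant $M_\alpha$ is large and has not been optimized. For moderate $n$ the multiscale region may be smaller. Intersecting the two regions, each at level $1-\alpha/2$, retains the guarantees of both.

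### Optimality

The lower bounds hold for all regions, randomized or not, that satisfy the weaker requirement
$$
\mathbb P_\theta\big(\mathcal K(\theta)\cap\hat{\mathcal K}\ne\emptyset\big)\ge1-\alpha\qquad\text{for all }\theta, \tag{6}
$$
even when $\sigma$ is known. Let $z_\gamma:=\Phi^{-1}(1-\gamma)$.

**Theorem 3.** *Let $r=r_n\le n$ be integers tending to infinity. For any sequence of regions satisfying (6) and any $c>0$,*
$$
\liminf_{n\to\infty}\ \sup_{\theta:\,\rho(\theta)\le r}\mathbb P_\theta\big(\Delta_R\ge c\sqrt{6r}\big)\ \ge\ \Phi(z_\alpha-c).
$$

Let $e_n$ be the infimum of all $t$ for which some region satisfying (1) has $\mathbb P_\theta(\Delta_R>t)\le\beta$ whenever $\rho(\theta)\le r$. Suppose that $\alpha+\beta<1$ and $r/m\to0$. Theorem 3, and Theorem 1 with arbitrarily small $\varepsilon$, give
$$
z_\alpha+z_\beta\ \le\ \liminf\frac{e_n}{\sqrt{6r}}\ \le\ \limsup\frac{e_n}{\sqrt{6r}}\ \le\ \sqrt{2\log(12/\alpha)}+\sqrt{2\log(12/\beta)} .
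$$
The ratio of the outer terms tends to one as $\alpha\to0$, and their difference tends to zero as $\alpha,\beta\to0$. We do not determine the exact constant for fixed $\alpha$ and $\beta$.

The next result concerns individual signals, in the spirit of the local benchmarks of Cai, Chen and Zhu (2023).

**Theorem 4.** *(a) Let $|\theta_1|\ge\dots\ge|\theta_n|$, $0<a\le1$ and $\nu(\theta)\ge20/a^2$. There is a signal $\theta'$ with $\|\theta'-\theta\|\le a\sigma$ such that every region satisfying (6) obeys*
$$
\mathbb P_{\theta'}\Big(\Delta_R\ge\frac{a^2}{40}\sqrt{\nu(\theta)}\Big)\ge\Phi(z_\alpha-2a).
$$
*(b) For arbitrary signals, $\|\theta'-\theta\|\le\sigma$ implies $\nu(\theta')\le29\,\nu(\theta)$.*

Thus, for decreasing coefficients and large $\nu(\theta)$, the best possible order of $\Delta_R$ on the ball of radius $\sigma$ around $\theta$ is $\sqrt{\nu(\theta)}$. Under the conditions of Corollary 2, the region (5) attains this order without knowing $\theta$.

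## 4. Confidence sets for larger families of candidates

Now let $\mathcal C$ be any nonempty family of subsets of $\{1,\dots,n\}$, and let $\sigma$ be known. For this setting Rohde and Dümbgen (their Theorem 4) obtain
$$
\Delta_R=O_p\big(\sqrt{\rho\log|\mathcal C|}+\log|\mathcal C|\big)
$$
and a corresponding bound for the loss, provided that $\log|\mathcal C|=o(n)$.

Let $J$ be the largest number of members of $\mathcal C$ none of which contains another. By Dilworth's (1950) theorem, $\mathcal C$ is a union of $J$ chains. Always $J\le|\mathcal C|$. Nested models have $J=1$, and the models generated by $h$ orderings of the coordinates have $J\le h$.

Define $F$ and $Y$ as before, with $\hat\sigma=\sigma$ and $\hat R(C):=\sum_{i\notin C}(X_i^2-\sigma^2)+|C|\sigma^2$. Put
$$
\hat v(C,D):=\sum_{i\in C\triangle D}\frac{X_i^2}{\sigma^2},\qquad
\hat w(s):=\max_{C,D\in\mathcal C}\Big(\hat v(C,D)-\frac{Y(C)+Y(D)}s\Big).
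$$
With $y_o:=\log(4J/\alpha)$ and $M:=3600\,y_o$, define
$$
\hat{\mathcal K}:=\Big\{C\in\mathcal C:\ Y(C)\le15\sqrt{\hat Ny_o}\Big\},\qquad \hat N:=\min_{0<s\le1}\hat w(s)\vee Ms^{-2}.
$$

**Theorem 5.** *This region satisfies (1). There is a universal constant $A$ such that, for every $\theta$ and $\beta\in(0,1)$, with probability at least $1-\beta$,*
$$
\Delta_R\vee\Delta_L\le A\big(\sqrt{\rho y}+y\big),\qquad y:=\log\frac{8J}{\alpha\wedge\beta}.
$$

So $\log|\mathcal C|$ is replaced by $\log(2J)$, and no growth condition is needed. In the resulting $O_p$-bound for $\Delta_L$, one may also replace $\rho$ by $\min L/\sigma^2$.

**Remark (Sharpness).** The order cannot be improved in terms of $\rho$ and $J$. Split $n=ph$ coordinates into $p$ blocks of size $h$, and let $\mathcal C$ consist of all unions of blocks. Then $\rho\le ph$ and $\log J\le p$.

Draw independent uniform signs $\omega_1,\dots,\omega_p$ and put $\theta_i=\sigma(1+\omega_lh^{-1/2})^{1/2}$ on block $l$. Let $\omega'$ be a fresh draw from the posterior of $\omega$ given $X$. The pair $(\omega',X)$ has the same law as $(\omega,X)$. Hence any region satisfying (6) contains the unique model that is optimal for $\omega'$ with probability at least $1-\alpha$.

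Under $\omega$, this model has excess risk $\sigma^2\sqrt h\,\#\{l:\omega_l\ne\omega_l'\}$. The two possible mean vectors of a block are at most $\sqrt2\sigma$ apart. So the mismatches, which are independent, each have probability at least $\Phi(-1/\sqrt2)>1/5$. For some $\omega$ we therefore get
$$
\Delta_R\ge p\sqrt h/5\ge\big(\sqrt{\rho\log J}\vee\log J\big)/5
$$
with probability at least $1-\alpha-o(1)$ as $p\to\infty$.

## 5. Proofs

By scale equivariance we take $\sigma=1$. Write $\eta_i:=X_i^2-1-\theta_i^2$.

### 5.1 Exponential inequalities

The first lemma is a maximal form of a standard bound; compare Proposition 5 of Rohde and Dümbgen.

**Lemma 6.** *Let $\mathcal E$ be a chain of subsets of $\{1,\dots,n\}$, and let $u,y>0$. With probability at least $1-2e^{-y}$,*
$$
\Big|\sum_{i\in E}\eta_i\Big|\le u\sum_{i\in E}(1+2\theta_i^2)+\frac yu+2y\qquad\text{for all }E\in\mathcal E .
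$$

*Proof.* Let $\lambda:=u/(1+2u)$. For $t=\pm\lambda$,
$$
\log\mathbb Ee^{t\eta_i}=\frac{2t^2\theta_i^2}{1-2t}-\frac{\log(1-2t)}2-t\le\frac{\lambda^2(1+2\theta_i^2)}{1-2\lambda}=\lambda u(1+2\theta_i^2). \tag{7}
$$
Order the indices so that every $E\in\mathcal E$ is an initial segment. The partial products of $\exp\big(t\eta_i-\lambda u(1+2\theta_i^2)\big)$ form a nonnegative supermartingale starting at one. It reaches $e^y$ with probability at most $e^{-y}$. Finally, $y/\lambda=y/u+2y$. $\square$

For $m$ centered variables and $u=\sqrt{y/m}$, the lemma gives
$$
\mathbb P\big(|V-1|>3\sqrt{y/m}\big)\le2e^{-y}\qquad\text{if }y\le m/4. \tag{8}
$$

**Lemma 7.** *If $y_\alpha\le m/16$, then $q(d)\le b(d,y_\alpha)\big/\big(1-3\sqrt{y_\alpha/m}\big)$.*

*Proof.* We may assume that $d\in\{1,\dots,n\}$. Put $y:=y_\alpha$, $u:=\sqrt{y/(3d)}$ and $\lambda:=u/(1+2u)$. Let
$$
W_0(k):=\sum_{i\le k}\big((1+G_i)^2-2\big),\qquad D(k):=W_0(k)-\min_{j\le k}W_0(j).
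$$
The process $D$ is a submartingale. By time reversal, $D(d)$ has the same law as $\max_{k\le d}W_0(k)$. Doob's $L^2$ inequality for $e^{\lambda W_0/2}$ and (7) give
$$
\mathbb Ee^{\lambda D(d)}\le4\,\mathbb Ee^{\lambda W_0(d)}\le4e^{3d\lambda u}.
$$
By Doob's maximal inequality, $\max_{k\le d}D(k)$ exceeds $3du+y/\lambda=\sqrt{12dy}+2y$ with probability at most $4e^{-y}$. The same holds with $-W_0$ in place of $W_0$.

Now $VW(k)=W_0(k)-2k(V-1)$. In view of (8), $Q_d$ exceeds the asserted bound with probability at most $10e^{-y}=10\alpha/12\le(1-\varepsilon)\alpha$. $\square$

For nested models fix $k_*\in\mathcal K(\theta)$, and define $U(k):=\hat R(k)-\hat R(k_*)-F(k)$.

**Lemma 8.** *Let $0<s\le1$ and $N,y>0$, with $w_F(s)\le N$. Let $g\le1/63$ satisfy $y\le g^2s^2(N\wedge m)$.*

*(a) With probability at least $1-6e^{-y}$, we have $|V-1|\le3g$ and, for all $k$,*
$$
|U(k)|\le b(N,y)+9gF(k),\qquad |Y(k)-F(k)|\le21g\big(F(k)+sN\big).
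$$
*(b) With probability at least $1-4e^{-y}$, for all $k$,*
$$
|L(k)-L(k_*)-F(k)|\le b(N,y)+gF(k).
$$

*Proof.* Let $E_k$ be the set of indices $i$ with $k\wedge k_*<i\le k\vee k_*$, and let $\ell:=|k-k_*|$. The sets $E_k$ form two chains. By (3) and the formula for $R$,
$$
\ell\le N+F(k)/s,\qquad \sum_{i\in E_k}\theta_i^2\le\ell+F(k). \tag{9}
$$
Moreover,
$$
U(k)=-\operatorname{sign}(k-k_*)\sum_{i\in E_k}\eta_i+2(V-1)(k-k_*).
$$
Apply Lemma 6 to both chains with $u=\sqrt{y/(3N)}\le gs/\sqrt3$, and apply (8). With probability at least $1-6e^{-y}$,
$$
\Big|\sum_{i\in E_k}\eta_i\Big|\le u\big(3\ell+2F(k)\big)+\frac yu+2y\le\sqrt{12Ny}+2y+3gF(k)
$$
and
$$
2|V-1|\,\ell\le6N\sqrt{y/m}+6gF(k).
$$
This proves the bounds for $V$ and $U$.

Next, $b(N,y)\le(\sqrt{12}+6+2g)gsN\le10gsN$. Since $F(k_*)+U(k_*)=0$, it follows that $\min(F+U)\in[-10gsN,0]$. The identity $VY=F+U-\min(F+U)$ now gives $|VY-F|\le9gF+20gsN$. Therefore
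$$
|Y-F|\le\frac{12gF+20gsN}{1-3g}\le21g(F+sN).
$$

In (b), the quantity to be bounded is $\big|\sum_{i\in E_k}((X_i-\theta_i)^2-1)\big|$. Lemma 6 for centered variables, with $u=\sqrt{y/N}\le gs$, and (9) bound it by $2\sqrt{Ny}+2y+gF(k)$. $\square$

### 5.2 Proofs of the main results

We use the following observation repeatedly. If $N=N(f,M)<\infty$, then
$$
s:=\sqrt{M/(N\wedge m)}\quad\text{satisfies}\quad s\le1\quad\text{and}\quad w_f(s)\le N. \tag{10}
$$
Indeed, the infimum defining $N$ is attained at some slope in $[s,1]$, and $w_f$ is nondecreasing.

**Proof of Theorem 1 (a).** Write $M:=M_\alpha$. If $m<M$, then $\hat N=\infty$, and the claim follows from Lemma 9 in Section 6 with $I=\{0,\dots,n\}$. So let $m\ge M$, and put
$$
N_1:=N(F,M/4),\qquad s_1:=\sqrt{M/(4(N_1\wedge m))}.
$$
By (10), Lemma 8 applies with $y=\log(6/(\varepsilon\alpha))$ and $g=\varepsilon/25$. Hence, with probability at least $1-\varepsilon\alpha$,
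$$
|Y-F|\le\varepsilon(F+s_1N_1). \tag{11}
$$

*Step I. On the event (11), $\hat N\ge(1-\varepsilon)N_1$.* Consider a slope with $M/m\le s^2\le1$. If $Ms^{-2}\ge N_1$, there is nothing to show for this slope. Otherwise $s\ge2s_1$. The slope $s/2$ is admissible in the definition of $N_1$, and $(M/4)(s/2)^{-2}<N_1$. This forces $w_F(s/2)\ge N_1$. Since $Y\le2F+\varepsilon s_1N_1$,
$$
w_Y(s)\ge w_F(s/2)-2\varepsilon s_1N_1/s\ge(1-\varepsilon)N_1 .
$$

*Step II. Calibration.* The deterministic set
$$
I:=\{k:\ F(k)\le\varepsilon s_1N_1/(1-\varepsilon)\}
$$
contains $\mathcal K(\theta)$. On the event (11) it also contains every zero of $Y$, so that
$$
\max_{j\in\mathcal K(\theta)}Y(j)=\max_{j\in\mathcal K(\theta),\,k\in I}\big(Y(j)-Y(k)\big).
$$
By (3), the diameter of $I$ is at most $d:=N_1(1+\varepsilon)/(1-\varepsilon)$. By Lemma 9, the right-hand side above exceeds $q(d)$ with probability at most $(1-\varepsilon)\alpha$.

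For $\varepsilon\le1/10$ we have $(1+4\varepsilon)(1-\varepsilon)^2\ge1+\varepsilon$. So Step I gives $d\le(1+4\varepsilon)\hat N$ on the event (11). The two error probabilities add up to $\alpha$. $\square$

**Proof of Theorem 1 (b).** Let $\gamma:=\alpha\wedge\beta$. The bound $N\le\rho\vee4M_\gamma$ follows from (4), by taking the slope one. Put
$$
s:=\sqrt{4M_\gamma/(N\wedge m)},\qquad g:=\varepsilon/100,\qquad x:=\log\frac6{\varepsilon\gamma}.
$$
By (10), the assumptions of Lemma 8 hold for every $y\le x$, in particular for $y_\alpha$ and $y_\beta$. We use part (a) of that lemma with $y=x$, and both parts with $y=y_\beta$. The total error probability is at most $\varepsilon\beta+\beta/2+\beta/3<\beta$. We work on the intersection of the three events.

*Step I. An upper bound for $\hat N$.* The slope $s/2$ is admissible in the definition of $\hat N$, and $M_\alpha(s/2)^{-2}\le N$. Since $Y\ge F/2-\varepsilon sN$,
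$$
w_Y(s/2)\le w_F(s)+4\varepsilon N\le(1+4\varepsilon)N .
$$
Thus $\hat N\le(1+4\varepsilon)N$. By Lemma 7 and $\sqrt{y_\alpha/m}\le g$, the threshold $\hat q$ in (5) satisfies
$$
\hat q\le(1+4\varepsilon)^2\,b(N,y_\alpha)/(1-3g).
$$

*Step II. Risk and loss.* For $j\in\hat{\mathcal K}$ we have $F(j)+U(j)\le VY(j)\le(1+3g)\hat q$. Hence
$$
(1-9g)F(j)\le(1+3g)\hat q+b(N,y_\beta).
$$
For every $k$, Lemma 8 (b) gives
$$
L(j)-L(k)\le(1+g)F(j)+2b(N,y_\beta).
$$
Both assertions follow, because for $\varepsilon\le1/10$
$$
(1+4\varepsilon)^2\,\frac{(1+3g)(1+g)}{(1-3g)(1-9g)}\le(1+9.6\varepsilon)(1+0.17\varepsilon)\le1+10\varepsilon .\qquad\square
$$

**Proof of Corollary 2.** Fix $\beta$ and put $M':=4M_{\alpha\wedge\beta}$. Eventually $m\ge M'$, and the first claim follows from $N\le\rho\vee M'$.

Now let $\rho=O(m)$. Then $N=O(m)$, so $b(N,y)=O(\sqrt N)$ for fixed $y$. If $\nu\le m/M'$, the slope $\nu^{-1/2}$ is admissible in the definition of $N$, and $N\le M'\nu$. Otherwise
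$$
N\le\rho\vee M'\le M'\nu\,(1\vee\rho/m).
$$
In both cases $N=O(\nu)$, which proves the second claim. The statement about the risk now follows from (4).

For the loss, $L(k_*)-\rho$ is a centered $\chi^2$ variable with $k_*\le\rho$ degrees of freedom. Lemma 8 (b) gives $\min L\ge L(k_*)-O_p(\sqrt\rho+1)$. Together these imply $\rho\le2\min L+O_p(1)$. $\square$

**Proof of Theorem 3.** As in Li (1989), we mix over spheres. Let $h:=\lfloor r^{2/3}\rfloor$ and $d:=r-h-1$, and let $\zeta$ be uniform on the unit sphere of $\mathbb R^d$. For $t>0$ consider the random signal
$$
\theta^{(t)}:=\big(\underbrace{0,\dots,0}_{h},\ \sqrt t\,\zeta,\ \sqrt h,\ 0,\dots,0\big),
$$
and let $P^{(t)}$ be the resulting marginal law of $X$. For this signal $R(0)=t+h$, and $R(k)=k$ for $k\ge r$.

First take $t=d$. Then $R(0)=r-1$, so $R(k)>R(0)$ for $k\ge r$ and also for $1\le k\le h$. For $1\le i\le d$,
$$
R(h+i)-R(0)=h+i-d\sum_{l\le i}\zeta_l^2 .
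$$
Write $\zeta$ as a normalized standard Gaussian vector. Kolmogorov's inequality then shows that
$$
\max_{i\le d}\Big|d\sum_{l\le i}\zeta_l^2-i\Big|=O_p(\sqrt d)=o_p(h).
$$
Hence $\mathcal K(\theta^{(d)})=\{0\}$ with probability tending to one. By (6),
$$
P^{(d)}(0\in\hat{\mathcal K})\ge1-\alpha-o(1).
$$

Next take $t=t_1:=d+1+c\sqrt{6r}$. Then $\rho\le R(r)=r$ and $R(0)=r+c\sqrt{6r}$. So $0\in\hat{\mathcal K}$ implies $\Delta_R\ge c\sqrt{6r}$.

The statistic $T:=\sum_{i=h+1}^{h+d}X_i^2$ is sufficient for the family $(P^{(t)})$. Its law is noncentral $\chi^2$ with $d$ degrees of freedom and noncentrality $t$, and this family has monotone likelihood ratio. By the Neyman–Pearson lemma, among events of given $P^{(d)}$-probability, those of the form $\{T\le\tau\}$ have the smallest $P^{(t_1)}$-probability.

The variable $(T-2d)/\sqrt{6r}$ converges in law to $\mathcal N(0,1)$ under $P^{(d)}$, and to $\mathcal N(c,1)$ under $P^{(t_1)}$. Therefore
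$$
P^{(t_1)}(0\in\hat{\mathcal K})\ge\Phi(z_\alpha-c)-o(1).
$$
The supremum over $\theta$ is at least this average. $\square$

**Proof of Theorem 4.** Write $\nu:=\nu(\theta)$ and $s:=\nu^{-1/2}$.

(a) Here $s<1/4$. We have $w_F(s)\ge\nu$, since otherwise a slightly larger slope would contradict the definition of $\nu$. Split the maximizing pair in (3) at $k_*$. This yields an index $l$ with
$$
|l-k_*|-F(l)/s\ge\nu/2 .
$$
Let $d:=\lfloor a^2\nu/20\rfloor$, so that $a^2\nu/40\le d\le\nu/2$. The function $F$ is convex, because its increments $1-\theta_i^2$ are nondecreasing. So at the point at distance $d$ from $k_*$ towards $l$, the value of $F$ is at most $sd$.

We have thus found $j<k$ with $k-j=d$ and $F(j),F(k)\in[0,sd]$. Consequently
$$
T:=\sum_{j<i\le k}\theta_i^2=d+F(j)-F(k)\in[3d/4,\,5d/4].
$$
Define $\theta^\pm$ by multiplying the coordinates $j<i\le k$ of $\theta$ by $\sqrt{1\pm4s}$. Then $\|\theta^\pm-\theta\|^2\le16s^2T\le a^2$. The corresponding risks are $R^\pm=R\pm H$, where
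$$
H(t):=4s\sum_{j\vee t<i\le k}\theta_i^2,\qquad H(j)\ge3sd,\qquad H(k)=0 .
$$
Let $t\in\mathcal K(\theta^+)$. Comparing $t$ with $k$ gives $F(t)+H(t)\le F(k)\le sd$, so $H(t)\le sd$. Hence
$$
R^-(t)-R^-(j)=F(t)-H(t)-F(j)+H(j)\ge sd\ge a^2\sqrt\nu/40 .
$$
The event $\{\hat{\mathcal K}\cap\mathcal K(\theta^+)\ne\emptyset\}$ has probability at least $1-\alpha$ under $\theta^+$. By the Neyman–Pearson lemma, its probability under $\theta':=\theta^-$ is at least $\Phi(z_\alpha-2a)$.

(b) Let $F'$ be the excess risk function of $\theta'$. We have $w_F(s)\le\nu$. The Cauchy–Schwarz inequality and (9) give
$$
\Big|\sum_{i\in E_k}(\theta_i'^2-\theta_i^2)\Big|\le2\sqrt{\nu+2\sqrt\nu F(k)}+1\le F(k)/2+7\sqrt\nu .
$$
Thus $F'\ge F/2-7\sqrt\nu$, and so $w_{F'}(s/2)\le w_F(s)+28\nu\le29\nu$. Since $(s/2)^{-2}=4\nu$, the claim follows. $\square$

**Proof of Theorem 5.** Fix $C_*\in\mathcal K(\theta)$, and put
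$$
v(C):=\sum_{i\in C\triangle C_*}(1+\theta_i^2),\qquad w(s):=\max_{C\in\mathcal C}\big(v(C)-F(C)/s\big).
$$
Since $v(C)\le R(C)+R(C_*)=2\rho+F(C)$, we have $w(1)\le2\rho$.

*Step I. The noise.* Let $0<s\le1$ and $N,y>0$ with $N\ge w(s)$, and suppose that $g:=\sqrt{y/(s^2N)}\le1/4$. Note that $\sqrt{Ny}=gsN$.

As $C$ runs through $\mathcal C$, the sets $C\setminus C_*$ and $C_*\setminus C$ lie in $2J$ chains. Apply Lemma 6 to each of these with $u=gs$. With probability at least $1-4Je^{-y}$, for all $C$,
$$
\Big|\sum_{C\setminus C_*}\eta_i\Big|+\Big|\sum_{C_*\setminus C}\eta_i\Big|\le2uv(C)+\frac{2y}u+4y\le2gF(C)+5\sqrt{Ny}. \tag{12}
$$
The left-hand side dominates both $|\hat v(C,C_*)-v(C)|$ and $|\hat R(C)-\hat R(C_*)-F(C)|$. In particular, (12) implies
$$
(1-2g)F-5\sqrt{Ny}\le Y\le(1+2g)F+10\sqrt{Ny}. \tag{13}
$$
The same argument for centered variables shows that, with the same probability, the right-hand side of (12) bounds $|L(C)-L(C_*)-F(C)|$ for all $C$.

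*Step II. Coverage.* Let
$$
N_1:=\min_{0<s\le1}w(s)\vee\frac M{4s^2},\qquad s_1:=\sqrt{M/(4N_1)}.
$$
As in (10), $s_1\le1$ and $w(s_1)\le N_1$. Use Step I with $s_1$, $N_1$ and $y_o$. Then $g=1/30$, and the error probability is at most $\alpha$.

Consider $s\le1$ with $Ms^{-2}<N_1$. Then $s>2s_1$ and $w(s/2)\ge N_1$, so some $C$ satisfies $v(C)-2F(C)/s\ge N_1$. Evaluating $\hat w$ at the pair $(C,C_*)$, we get from (12) and (13)
$$
\hat w(s)\ge v(C)-(1+4g)F(C)/s-15gN_1\ge N_1/2 .
$$
Thus $\hat N\ge N_1/2$. By (13), every $C\in\mathcal K(\theta)$ satisfies $Y(C)\le10\sqrt{N_1y_o}\le15\sqrt{\hat Ny_o}$.

*Step III. Risk and loss.* Use Step I with $s=1$, with $y$ as in the theorem, and with $N:=2\rho\vee14400y$. Then $g\le1/120$, and the two events of Step I both hold with probability at least $1-\beta$.

The triangle inequality for $\hat v$, together with (12) and (13), gives
$$
\hat w(1/2)\le2\max_C\big(\hat v(C,C_*)-2Y(C)\big)\le2(1+15g)N\le3N .
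$$
Also $4M\le N$, so $\hat N\le3N$. For $C\in\hat{\mathcal K}$, (13) now yields
$$
F(C)\le\frac{15\sqrt3+5}{1-2g}\sqrt{Ny}\le32\sqrt{Ny}.
$$
For every $D\in\mathcal C$,
$$
L(C)-L(D)\le(1+2g)F(C)+10\sqrt{Ny}\le43\sqrt{Ny}.
$$
The theorem follows from $\sqrt{Ny}\le\sqrt{2\rho y}+120y$.

Finally, $\min L\ge L(C_*)-5\sqrt{Ny}$ on the same event, and $L(C_*)=\rho+O_p(\sqrt\rho)$. Hence $\rho\le2\min L+O_p(\log(2J))$, which justifies the statement about $\min L$ after the theorem. $\square$

## 6. An auxiliary result

The following lemma is the coupling of Rohde and Dümbgen (their Proposition 2), in the form used above. We include their argument for completeness.

**Lemma 9.** *In the nested case, let $I\subset\{0,\dots,n\}$ be a deterministic set of diameter at most $d$ that contains $\mathcal K(\theta)$. Then*
$$
\max_{j\in\mathcal K(\theta),\,k\in I}\big(Y(j)-Y(k)\big)
$$
*is stochastically no larger than $Q_d$.*

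*Proof.* Let $\Lambda$ be a compound Poisson process with intensity $1/2$ and $\chi_2^2$-distributed jumps, independent of $V$ and of the $G_i$. Then $G_i^2+\Lambda(t)$ is noncentral $\chi^2_1$ with noncentrality $t$. With $t_k:=\sum_{i\le k}\theta_i^2$, we may therefore realize the partial sums $\sum_{i\le k}X_i^2$ as
$$
S(k):=\sum_{i\le k}G_i^2+\Lambda(t_k).
$$
Put $S^*(k):=\sum_{i\le k}G_i^2+\Lambda(t_k+F(k))$. Because $t_k+F(k)=F(0)+k$, the increments of $S^*$ are independent and distributed like $(1+G_1)^2$. Moreover $S\le S^*$, with equality on $\mathcal K(\theta)$. For $j\in\mathcal K(\theta)$ and any $k$,
$$
Y(j)-Y(k)=\frac{S(k)-S(j)}V-2(k-j)\le\frac{S^*(k)-S^*(j)}V-2(k-j).
$$
Jointly in $(j,k)$, the right-hand side is distributed like $W(k)-W(j)$. The claim follows since $W$ has stationary increments. $\square$
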